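# The infinite-mass limit from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaroux, Cornean, Le Treust and Stockmeyer proved that the planar Dirac operator with mass $m$ outside a possibly unbounded domain converges to the Dirac operator with infinite-mass boundary conditions. The convergence is in the norm resolvent sense, at rate $m^{-1/2}$. We give a one-page proof, with explicit constants, by integration by parts and the Cauchy–Schwarz inequality. It needs no auxiliary operator, no boundary-layer construction and no elliptic estimate for the limit operator.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be open, with $C^2$ boundary $\Sigma$ and outer unit normal $n$. Put $O=\mathbb R^2\setminus\overline\Omega$. Neither $\Omega$ nor $\Sigma$ need be bounded or connected. We assume:

**(H)** For some $\delta_0>0$, the map $(t,s)\mapsto s+tn(s)$ is a $C^1$-diffeomorphism of $(-\delta_0,\delta_0)\times\Sigma$ onto its image, and $s+tn(s)\in\Omega$ exactly when $t<0$.

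This is implied by Hypothesis 1 of [BCLS]. We fix $\delta\in(0,\delta_0)$.

Functions take values in $\mathbb C^2$, and scalar products are antilinear in the first argument. A subscript on an $L^2$ norm or scalar product gives the set of integration. No subscript means $\mathbb R^2$, and values on $\Sigma$ are traces. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, set

$$
T=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad \beta=\sigma_3,\qquad B=-i\beta\,\sigma\cdot n,\qquad P_\pm=\tfrac12(1\pm B).
$$

The matrices $\beta$ and $B$ are Hermitian with square $1$, and $\beta$ anticommutes with both $T$ and $B$. By the Fourier transform, $T$ is self-adjoint on $H^1(\mathbb R^2)$, and $\|Tu\|=\|\nabla u\|$ there. The operators to be compared are

$$
\begin{aligned}
H_m&=T+m\mathbf 1_O\,\beta &&\text{on } H^1(\mathbb R^2),\quad m>0,\\
H_\Omega&=T &&\text{on } \mathcal D=\{v\in H^1(\Omega):P_-v=0\text{ on }\Sigma\}.
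\end{aligned}
$$

The operator $H_m$ is self-adjoint, being a bounded symmetric perturbation of $T$. We identify $L^2(\mathbb R^2)$ with $L^2(\Omega)\oplus L^2(O)$.

**Theorem 1.** *Assume (H), and let $K\subset\varrho(H_\Omega)$ be compact. Put*

$$
k=\max_{z\in K}|z|,\qquad r=\max_{z\in K}\|(H_\Omega-z)^{-1}\|,\qquad a=\tfrac12\sqrt\delta+\sqrt{r(1+kr)},\qquad b=k+\delta^{-1}.
$$

*For all $m\ge 4a^2b^2$ we have $K\subset\varrho(H_m)$ and*

$$
\sup_{z\in K}\big\|(H_m-z)^{-1}-(H_\Omega-z)^{-1}\oplus0\big\|\le\frac{2a(1+br)}{\sqrt m}.
$$

Apart from the explicit constants, this is the main theorem of [BCLS].

### Previous proofs

The limit was found by Berry and Mondragon [BM]. For bounded domains, spectral convergence was proved by Stockmeyer and Vugalter [SV] in the plane, and in [ALMR, MOP] in higher dimensions. I know of three approaches to norm resolvent convergence.

1. **Comparison with an exterior operator [BCLS].** This proof introduces a massive Dirac operator on $O$ and a resolvent identity linking the three operators. It estimates the three resolvents and their traces, using a curvature identity for $\|Tv\|_\Omega^2$ and a lower bound from [SV]. That bound rests on IMS localisation and a one-dimensional estimate in the normal variable. A Neumann series argument then extends the result to all of $K$.

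2. **Poincaré–Steklov operators.** Benhellal, Bruneau and Zreik [BBZ] use these operators for bounded smooth domains in $\mathbb R^3$. Benhellal, Körner, Machado and Pankrashkin [BKMP] use them in any dimension, for compact Lipschitz boundaries that satisfy a bound on an exterior Robin eigenvalue.

3. **Boundary layers.** The shortest proof I know is Dumant's [D, §2.1]. It treats compact smooth boundaries in $\mathbb R^3$, with positive interior mass and $z=0$. It constructs an approximate solution with an exponential boundary layer, and controls the error by an energy estimate for a transmission problem. It also needs:
   - a bounded lifting $H^{1/2}(\Sigma)\to H^1(O)$;
   - the $L^2\to H^1$ bound for the limiting resolvent;
   - an $H^1\to L^2$ estimate for the weight $e^{-m\operatorname{dist}(\cdot,\Sigma)}$.

   Dumant also obtains the next term of the expansion and shows that the rate $m^{-1/2}$ is optimal.

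### What is new

The contribution is the proof, together with its explicit constants. It rests on two one-line identities:

$$
m\|u\|_O^2=\operatorname{Re}\langle H_mu,\beta u\rangle\quad(u\in H^1(\mathbb R^2)),\qquad\quad
\|v\|_\Sigma^2=2\operatorname{Re}\langle H_\Omega v,\beta v\rangle_\Omega\quad(v\in\mathcal D).
$$

The first replaces the exterior operator. It also absorbs the error term in the textbook trace inequality, so that neither the analysis of [SV] nor a boundary layer is needed. The second replaces the elliptic estimate for $H_\Omega$.

Of Dumant's ingredients, only the energy estimate has a counterpart here, namely the first identity. The approximate solution and the three results supporting it are replaced by expanding a square and applying the divergence theorem. The same argument covers non-compact boundaries, zero interior mass and every $z\in K$, real or not, with no further reduction.

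The individual computations have precedents. The expansion of $\|H_mu\|^2$ and its use to control $P_-u$ come from [SV]. Pairing $P_-u$ with the trace of a limiting solution comes from [BCLS]. Testing the equation against $\beta u$ appears in [D, Lemma 2.2]. An inequality of the form (5) below is the hypothesis in [BKMP], and its proof by a vector field is classical [G, Theorem 1.5.1.10].

Section 2 contains the whole proof and uses no result from these papers. Section 3 gives short by-products.

## 2. Proof of Theorem 1

### Step 1. Green's formula

Since $i\sigma\cdot n=B\beta$, integration by parts gives

$$
\langle Tu,v\rangle_\Omega-\langle u,Tv\rangle_\Omega=\langle Bu,\beta v\rangle_\Sigma,\qquad u,v\in H^1(\Omega).\tag{1}
$$

Take $v=\beta u$, and use $T\beta=-\beta T$ and $B=1-2P_-$:

$$
2\operatorname{Re}\langle Tu,\beta u\rangle_\Omega=\|u\|_\Sigma^2-2\|P_-u\|_\Sigma^2.\tag{2}
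$$

On $O$ the same formula holds with the opposite sign on the right. On $\mathbb R^2$ the right side is zero. Hence

$$
\|v\|_\Sigma^2=2\operatorname{Re}\langle Tv,\beta v\rangle_\Omega\le2\|Tv\|_\Omega\|v\|_\Omega,\qquad v\in\mathcal D,\tag{3}
$$

$$
m\|u\|_O^2=\operatorname{Re}\langle H_mu,\beta u\rangle\le\|H_mu\|\,\|u\|,\qquad u\in H^1(\mathbb R^2).\tag{4}
$$

### Step 2. Functions of bounded energy almost satisfy the boundary condition

Define a vector field on $\overline O$ by

$$
N(s+tn(s))=(1-t/\delta)\,n(s)\quad\text{for }0\le t\le\delta,\qquad N=0\quad\text{elsewhere}.
$$

It is locally Lipschitz, $|N|\le1$, and $N=n$ on $\Sigma$. The Jacobian of the map in (H) is $1+t\kappa(s)$, where $\kappa$ is the signed curvature. It does not vanish for $|t|<\delta_0$, so $|\kappa|<1/\delta$. Thus, for $0<t<\delta$,

$$
|\operatorname{div}N|=\Big|-\frac1\delta+\kappa\,\frac{1-t/\delta}{1+t\kappa}\Big|\le\frac2\delta.
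$$

The divergence theorem and $2m|u||\nabla u|\le|\nabla u|^2+m^2|u|^2$ give

$$
m\|u\|_\Sigma^2=-m\int_O\operatorname{div}(|u|^2N)\le\|\nabla u\|_O^2+m^2\|u\|_O^2+\frac{2m}\delta\|u\|_O^2.\tag{5}
$$

This holds for $u\in C_c^\infty(\mathbb R^2)$, and by density for $u\in H^1(\mathbb R^2)$. (The same computation works on the side of $\Omega$. So the trace maps into $L^2(\Sigma)$ are bounded, and (1) is valid by density, even when $\Sigma$ is not compact.)

Now expand the square, using (2) on $O$, and then apply (5):

$$
\begin{aligned}
\|H_mu\|^2&=\|\nabla u\|^2+m^2\|u\|_O^2-m\|u\|_\Sigma^2+2m\|P_-u\|_\Sigma^2\\
&\ge\|\nabla u\|_\Omega^2+2m\|P_-u\|_\Sigma^2-\frac{2m}\delta\|u\|_O^2 .
\end{aligned}
$$

By (4), the subtracted term is at most $\frac2\delta\|H_mu\|\|u\|$. Writing $E(u)=\|H_mu\|+\delta^{-1}\|u\|$, we obtain

$$
\|\nabla u\|_\Omega^2+2m\|P_-u\|_\Sigma^2\le E(u)^2,\qquad\quad m\|u\|_O^2\le\frac\delta4\,E(u)^2.\tag{6}
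$$

The second inequality is (4) combined with $4xy\le(x+y)^2$.

### Step 3. Comparison of the resolvents

Let $z\in K$ and $G=(H_\Omega-z)^{-1}\oplus0$. Take any $u\in H^1(\mathbb R^2)$ and any $g\in L^2(\mathbb R^2)$ with $\|g\|=1$. Put

$$
f=(H_m-\bar z)u,\qquad v=(Gg)|_\Omega\in\mathcal D.
$$

In $\Omega$ we have $f=(T-\bar z)u$ and $g=(T-z)v$. Hence $\|v\|_\Omega\le r$ and $\|Tv\|_\Omega\le1+kr$, and (3) gives $\|v\|_\Sigma^2\le2r(1+kr)$.

On $\Sigma$ we have $Bv=v$, so $\beta v$ lies in the range of $P_-$. Therefore (1) gives

$$
\begin{aligned}
\langle u-G^*f,g\rangle&=\langle u,g\rangle_O+\langle u,Tv\rangle_\Omega-\langle Tu,v\rangle_\Omega\\
&=\langle u,g\rangle_O+\langle P_-u,\beta v\rangle_\Sigma .
\end{aligned}\tag{7}
$$

Estimate both terms by Cauchy–Schwarz and (6), and take the supremum over $g$:

$$
\|u-G^*f\|\le\frac a{\sqrt m}\,E(u)\le\frac a{\sqrt m}\big(\|f\|+b\|u\|\big).
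$$

Insert $\|u\|\le\|u-G^*f\|+r\|f\|$. Since $ab/\sqrt m\le\frac12$, the term containing $\|u-G^*f\|$ can be absorbed on the left:

$$
\|u-G^*f\|\le\frac{2a(1+br)}{\sqrt m}\,\|f\|.\tag{8}
$$

In particular, $\|u\|\le C\|(H_m-\bar z)u\|$ for all $u\in H^1(\mathbb R^2)$. As $H_m$ is self-adjoint, both $\bar z$ and $z$ lie in $\varrho(H_m)$. Now (8) says that

$$
\|(H_m-\bar z)^{-1}-G^*\|\le \frac{2a(1+br)}{\sqrt m}.
$$

Taking adjoints proves the theorem. ∎

## 3. By-products

The self-adjointness of $H_\Omega$ is quoted in [BCLS] from [BFSV]. We did not use it above, and it follows quickly from (6).

**Corollary 2.** *Under (H), $H_\Omega$ is self-adjoint. In particular, $r=1/\operatorname{dist}(K,\operatorname{spec}H_\Omega)$ in Theorem 1.*

*Proof.* The operator is densely defined, and it is symmetric by (1). Given $f\in L^2(\Omega)$, let $u_m=(H_m\pm i)^{-1}(f\oplus0)$. Both $\|u_m\|$ and $\|H_mu_m\|$ are at most $\|f\|_\Omega$. By (6), $u_m$ is bounded in $H^1(\Omega)$ and $\|P_-u_m\|_\Sigma\to0$ as $m\to\infty$.

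A subsequence therefore converges weakly in $H^1(\Omega)$ to some $v$ with $P_-v=0$ on $\Sigma$ and $(T\pm i)v=f$ in $\Omega$. So $H_\Omega\pm i$ are both surjective. ∎

For the next two results, fix $v\in\mathcal D$ and $z\in\varrho(H_\Omega)$. Put $f=(T-z)v\oplus0$ and, for large $m$, $u_m=(H_m-z)^{-1}f$. By Theorem 1,

$$
u_m\to v\oplus0,\qquad H_mu_m=f+zu_m\to Tv\oplus0\qquad\text{in }L^2(\mathbb R^2).\tag{9}
$$

The first result is the planar counterpart of the optimality statement in [D].

**Corollary 3.** *If $\Sigma\neq\emptyset$, then for every $z\in\varrho(H_\Omega)$,*

$$
\liminf_{m\to\infty}\sqrt m\,\big\|(H_m-z)^{-1}-(H_\Omega-z)^{-1}\oplus0\big\|>0.
$$

*Proof.* The resolvent difference applied to $f$ equals $u_m$ on $O$. By (4), (9) and (3),

$$
m\|u_m\|_O^2=\operatorname{Re}\langle H_mu_m,\beta u_m\rangle\longrightarrow\operatorname{Re}\langle Tv,\beta v\rangle_\Omega=\tfrac12\|v\|_\Sigma^2 .
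$$

It remains to choose $v\in\mathcal D$ with non-zero trace. Take $v=\chi P_+\binom10$, with $n$ extended constantly along normals and $\chi$ a cutoff near a point of $\Sigma$. ∎

The second is the extension to potentials, [BCLS, Proposition 1.2 and Theorem 1.3].

**Corollary 4.** *Let $V$ be a Hermitian matrix-valued potential that is bounded on $O$. Suppose that, for some $\theta<1$,*

$$
\|Vv\|_\Omega\le\theta\|\nabla v\|_\Omega+C\|v\|_\Omega,\qquad v\in H^1(\Omega).
$$

*Then $H_m+V$ and $H_\Omega+V$ are self-adjoint on $H^1(\mathbb R^2)$ and $\mathcal D$ respectively. Every compact $K\subset\varrho(H_\Omega+V)$ lies in $\varrho(H_m+V)$ for large $m$, and*

$$
\sup_{z\in K}\big\|(H_m+V-z)^{-1}-(H_\Omega+V-z)^{-1}\oplus0\big\|\le \frac{C_K}{\sqrt m}.
$$

*Proof.* By (6), $\|\nabla u\|_\Omega\le\|H_mu\|+\delta^{-1}\|u\|$. Apply this to the functions $u_m$ in (9). Weak lower semicontinuity gives $\|\nabla v\|_\Omega\le\|Tv\|_\Omega+\delta^{-1}\|v\|_\Omega$ for $v\in\mathcal D$. Thus, for $H=H_m$ or $H=H_\Omega$ and all $w$ in the domain of $H$,

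$$
\|Vw\|\le\theta\|Hw\|+C'\|w\|,\qquad\text{hence}\qquad(1-\theta)\|Hw\|\le\|(H+V)w\|+C'\|w\|,
$$

with $C'$ independent of $m$. The first inequality gives self-adjointness by the Kato–Rellich theorem.

Now repeat Step 3 with $V$ added to both operators. Since $V$ is Hermitian, it cancels in (7). The second inequality supplies the two bounds used in that step, $\|Tv\|_\Omega\le C''$ and $E(u)\le C''(\|f\|+\|u\|)$, uniformly in $m$ and $z\in K$. ∎

**Remark (higher dimensions).** The proofs apply in $\mathbb R^d$, $d\ge2$, with anticommuting Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ of square $1$ in place of the Pauli matrices. The formula for $\operatorname{div}N$ then has one curvature term for each of the $d-1$ principal curvatures, so $|\operatorname{div}N|\le d/\delta$. It suffices to replace $\delta^{-1}$ by $d/(2\delta)$ in the definitions of $E(u)$ and $b$.
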